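# A short proof of the Dyson–Lieb–Yngvason formula for the dilute Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the ground state energy per particle of a dilute Bose gas is $4\pi a\rho\,(1+o(1))$. It applies to every nonnegative radial potential that is integrable at infinity, hard cores included. The lower bound comes from one explicit supersolution of a one-particle problem and one completed square. It uses no division into cells, no spectral gap and no perturbation theory. The upper bound comes from adding one particle to an exact ground state.

## 1. Introduction

### The theorem

We use units in which $\mu=\hbar^2/2m=1$. Let $v:\mathbb R^3\to[0,\infty]$ be measurable, radial, integrable outside some ball, and not zero almost everywhere. For $\Lambda=(0,L)^3$ and $\rho=N/L^3$, put

$$
Q_N(\Psi)=\int_{\Lambda^N}\Big(|\nabla\Psi|^2+\sum_{i<j}v(x_i-x_j)|\Psi|^2\Big).
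$$

Let $E_{\rm Neu}(N,L)$ and $E_{\rm Dir}(N,L)$ be the infima of $Q_N$ over normalized symmetric functions in $H^1(\Lambda^N)$ and $H_0^1(\Lambda^N)$, respectively. Thus $E_{\rm Neu}\le E_{\rm Dir}$. For periodic boundary conditions, distances are measured on the torus. Let $e_0(\rho)$ be the limit of the energy per particle as $N,L\to\infty$ at density $\rho$. Our bounds apply to both the lower and the upper limit, so the existence of this limit is not used.

The scattering length $a\in(0,\infty)$ is given by

$$
4\pi a=\inf\Big\{\int_{\mathbb R^3}\big(|\nabla f|^2+\tfrac12vf^2\big):\ 1-f\in\dot H^1(\mathbb R^3)\Big\}. \tag{1}
$$

Section 2 recalls why this agrees with the definition through the scattering equation. Write $B(x,R)$ for an open ball and $B_R=B(0,R)$. Let $a_R$ be the scattering length of $v1_{B_R}$. Since one may restrict (1) to $0\le f\le1$,

$$
0\le a-a_R\le\frac1{8\pi}\int_{|x|\ge R}v\ \longrightarrow\ 0\qquad(R\to\infty). \tag{2}
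$$

We prove the main theorem of Lieb and Yngvason [3, Theorem 1.1].

**Theorem 1.** *For Neumann, Dirichlet or periodic boundary conditions,*
$$
\lim_{\rho a^3\to0}\frac{e_0(\rho)}{4\pi a\rho}=1 .
$$

It follows from explicit bounds in a finite box.

**Theorem 2.** *Let $N\ge2$ and $L>0$.*

*(a) Put $\varepsilon=(\rho a^3)^{1/8}$ and $R=\big(\varepsilon/(16\rho)\big)^{1/3}$. For each of the three boundary conditions,*
$$
\frac{E(N,L)}N\ \ge\ 4\pi a_R\,\rho\,\Big(1-100\,\varepsilon-\frac{16}N-5\Big(\frac\varepsilon N\Big)^{1/3}\Big). \tag{3}
$$

*(b) Put $\rho_1=(N-1)/L^3$, $b=(4\pi\rho_1/3)^{-1/3}$ and $t=a/b$. If $t+6b/L<1$, then*
$$
\frac{E_{\rm Dir}(N,L)}N\ \le\ \frac{4\pi a\rho_1(1-t)^{-2}+6/(bL)}{1-t-6b/L}. \tag{4}
$$
*For Neumann or periodic conditions, $E(N,L)/N\le4\pi a\rho_1(1-t)^{-3}$ whenever $t<1$.*

Indeed, let $Y=4\pi\rho a^3/3<1$. In the thermodynamic limit, Theorem 2 gives

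$$
\frac{a_R}a\Big(1-100(\rho a^3)^{1/8}\Big)\ \le\ \frac{e_0(\rho)}{4\pi a\rho}\ \le\ \big(1-Y^{1/3}\big)^{-3}. \tag{5}
$$

As $\rho a^3\to0$, we have $R=16^{-1/3}a(\rho a^3)^{-7/24}\to\infty$. Hence $a_R\to a$ by (2), and Theorem 1 follows.

### Previous results

Dyson [1] proved the upper bound for hard spheres, and a lower bound that is too small by a factor $10\sqrt2$. Lieb and Yngvason [2, 3] proved the sharp lower bound, with relative error $O(Y^{1/17})$. Lieb, Seiringer and Yngvason [4] extended the upper bound to general potentials and treated infinite range.

Much finer asymptotics are now known, under various hypotheses on $v$. Lee and Yin [6] reduced the error in the lower bound to $O(Y^{1/3}|\log Y|^3)$, and Brietzke, Fournais and Solovej [7] reduced it to $O(Y^{1/2})$. Fournais and Solovej [8] obtained the Lee–Huang–Yang term as a lower bound. The matching upper bound is due to Yau and Yin [9] for smooth potentials, and to Basti, Brooks, Cenatiempo, Olgiati and Schlein [10] for hard spheres and general potentials of finite range. These results are more precise than (5), and their proofs are much longer.

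The simplest earlier proof of the lower bound in Theorem 1 that I know is still that of [2, 3]. It is the proof presented in the monograph [5], and its strategy is followed in recent work such as [11]. It has five steps:

1. Dyson's lemma and a Voronoi decomposition replace $v$ by a soft nearest-neighbour interaction, while a fraction of the kinetic energy is held back.
2. The box is divided into Neumann cells, to create a spectral gap.
3. The mean and variance of the soft interaction are estimated in each cell.
4. Temple's inequality is applied in cells that do not contain too many particles.
5. Superadditivity controls the other cells, and one minimizes over all distributions of the particles among the cells.

### What is new

The soft interaction in step 1 has range much smaller than the mean particle distance. It therefore vanishes on many configurations, and steps 2–5 are needed to show that the wave function cannot concentrate on them.

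Our main observation, Lemma 3, is that $v$ can be replaced directly by a *sum of overlapping* potentials of essentially arbitrary radial shape. Their range may be much *larger* than the mean particle distance. We choose the shape so that the sharp bound holds *configuration by configuration*, up to a term counting the particles next to the walls (Lemma 4). Steps 2–5 then disappear, and Dyson's lemma is not needed either. To my knowledge this argument is new. Its only tool from potential theory is Newton's theorem. It also improves the exponent $1/17$ to $1/8$.

For the upper bound we use Dyson's nearest-neighbour factor, but for one particle at a time. This removes the cross terms and the cancellations between numerator and denominator that have to be handled in [1, 4].

Several ingredients are borrowed:

- Freezing all particles but one goes back to Dyson [1].
- Bounding a quadratic form by a positive supersolution is the classical method of Jacobi and Barta. Lee and Yin [6] use such a substitution with *disjointly supported* corrections, followed by cells and Temple's inequality.
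- Passing to a separated subset of the particles appears in Seiringer [12].
- Smearing charges and completing a square is Onsager's idea [13].
- Mirror images are used for the Neumann Bose gas in [14].
- Multiplying an exact ground state by a trial factor is a standard variational device.

## 2. The scattering solution

Call $v$ *regular* if it is bounded and has compact support. For regular $v$, solve $u''=\frac12vu$ with $u(0)=0$ and $u'(0)>0$. The solution is positive and convex for $r>0$. Normalize it so that $u(r)=r-\alpha$ beyond the range of $v$, and put $f(x)=u(|x|)/|x|$.

Then $\Delta f=\frac12vf$, which is the Euler–Lagrange equation of the convex problem (1). So $f$ is the minimizer, and integration by parts shows that $\alpha=a$. The formula $r^2f'(r)=\frac12\int_0^rv(s)f(s)s^2\,ds$ shows that $f\in C^{1,1}$ and that $f$ is radially nondecreasing. Convexity gives $u(r)\ge r-a$. In summary,

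$$
\Delta f=\tfrac12vf,\qquad 0<f(0)\le f\le1,\qquad f(x)\ge1-\frac a{|x|}, \tag{6}
$$

with equality in the last inequality beyond the range of $v$.

If $v$ has a hard core or infinite range, the same computation applies to $v1_{B_R}$, with $u$ continued linearly beyond $R$. It gives $a_R=R-u(R)/u'(R)$. By (2), our $a$ is therefore the scattering length used in [3].

General potentials are reduced to regular ones by the following standard fact:

$$
\text{if } 0\le v_n\uparrow v\text{ pointwise, then } a(v_n)\uparrow a(v)\ \text{ and }\ E(N,L;v_n)\uparrow E(N,L;v). \tag{7}
$$

To see this, suppose that the increasing sequence of infima is bounded, and take approximate minimizers. Their gradients are bounded in $L^2$. Along a subsequence the gradients converge weakly and, by Rellich's theorem, the functions converge almost everywhere and in $L^2$ on bounded sets. The limit is admissible. By weak lower semicontinuity and Fatou's lemma, its energy for $v$ is at most the limit of the infima. This proves (7).

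## 3. The lower bound

We use two lengths with $4R\le\ell\le L$. For a large box at low density they will satisfy $R\ll\rho^{-1/3}\ll\ell$.

To deal with the walls, let $\Gamma$ be the group generated by the reflections in the faces of $\Lambda$. It consists of the maps

$$
x\mapsto(\pm x^1,\pm x^2,\pm x^3)+2Lk,\qquad k\in\mathbb Z^3 .
$$

The cubes $\gamma\Lambda$, $\gamma\in\Gamma$, tile $\mathbb R^3$.

Recall Newton's theorem. If $U\ge0$ is radial with $\int U=1$, then $(U*|\cdot|^{-1})(x)\le1/|x|$, with equality if $U$ vanishes outside $B_{|x|}$.

### One particle among fixed scatterers

**Lemma 3.** *Let $v$ be regular and vanish outside $B_R$. Let $U$ be radial and vanish outside $B_\ell$, with $0\le U\le R^{-3}$ and $\int U=1$. Let $S$ be a finite set such that the balls $B(z,R)$, $z\in S$, are disjoint and contained in $\Lambda$. Put $\kappa=a\ell^2/R^3$. Then, for all $\psi\in H^1(\Lambda)$,*

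$$
\int_\Lambda\Big(|\nabla\psi|^2+\frac12\sum_{z\in S}v(x-z)|\psi|^2\Big)\ \ge\ \frac{4\pi a}{1+3\kappa}\int_\Lambda\ \sum_{z\in\Gamma S}U(x-z)\,|\psi|^2 .
$$

*Proof.* Put $P=U*|\cdot|^{-1}$ and define

$$
h=f-1+aP,\qquad \phi(x)=1+\tfrac52\kappa+\sum_{z\in\Gamma S}h(x-z).
$$

By (6), $-\Delta h=4\pi aU-\frac12vf$. The term $aP$ screens the tail $-a/|x|$ of $f-1$. More precisely, Newton's theorem gives

$$
-\frac a{|x|}\,1_{B_\ell}(x)\le h(x)\le0\qquad\text{for }|x|\ge R. \tag{8}
$$

Splitting the integral defining $P(x)$ at distance $R$ from $x$ gives $0\le P\le(2\pi+1)/R\le 8/R$. Since $\kappa\ge16a/R$, it follows that

$$
f-1\le h\le\kappa/2\qquad\text{everywhere}. \tag{9}
$$

Fix $x$. If $|x-z|\ge R$, then $1/|x-z|$ is the average of $1/|x-y|$ over $y\in B(z,R)$. The balls $B(z,R)$, $z\in\Gamma S$, are disjoint. Hence

$$
\sum_{\substack{z\in\Gamma S\\ R\le|x-z|<\ell}}\frac a{|x-z|}\ \le\ \frac a{|B_R|}\int_{B_{\ell+R}}\frac{dy}{|y|}=\frac{3a(\ell+R)^2}{2R^3}\ \le\ \tfrac52\kappa .
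$$

By (8), the points with $|x-z|\ge R$ thus contribute between $-\frac52\kappa$ and $0$ to $\phi(x)$. There is at most one other point, and (9) applies to it. Therefore

$$
f(0)\le\phi\le1+3\kappa,\qquad\text{and}\qquad \phi(x)\ge f(x-z)\ \text{ if } z\in\Gamma S,\ |x-z|<R .
$$

Let $V(x)=\frac12\sum_{z\in\Gamma S}v(x-z)$. On $\Lambda$, only the points $z\in S$ contribute to $V$. The bounds on $\phi$ give

$$
\begin{aligned}
(-\Delta+V)\phi&=\sum_{z\in\Gamma S}\Big(4\pi aU(x-z)+\tfrac12v(x-z)\big[\phi(x)-f(x-z)\big]\Big)\\
&\ge\ \frac{4\pi a}{1+3\kappa}\sum_{z\in\Gamma S}U(x-z)\,\phi(x).
\end{aligned}\tag{10}
$$

The function $\phi$ is $C^1$, has bounded Laplacian, and is $\Gamma$-invariant. In particular, its normal derivative vanishes on the faces of $\Lambda$. Integrating the identity

$$
|\nabla\psi|^2=\nabla\phi\cdot\nabla\big(|\psi|^2/\phi\big)+\phi^2\,|\nabla(\psi/\phi)|^2
$$

by parts gives $\int_\Lambda|\nabla\psi|^2\ge\int_\Lambda(-\Delta\phi/\phi)|\psi|^2$. Together with (10), this proves the lemma. ∎

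### A pointwise inequality

We shall take $U$ proportional to

$$
w=\eta*\eta+2\rho\,1_{B_{4R}},\qquad\text{where }\ \eta=\frac{1_{B_{\ell/2}}}{|B_{\ell/2}|}.
$$

The first term produces the mean-field energy. It has integral $1$, vanishes outside $B_\ell$, and is at most $2/\ell^3$. The second term compensates for particles that are too close together to be used as scatterers.

Given $x_1,\dots,x_N\in\Lambda$, call an index $j$ *inner* if $B(x_j,R)\subset\Lambda$. Let $n_\partial$ be the number of indices that are not inner.

For each $i$, go through the inner indices $j\ne i$ in increasing order. Keep $j$ if $B(x_j,R)$ is disjoint from the balls already kept. Call the resulting set $J_i$. It depends measurably on the configuration and *does not depend on $x_i$*.

**Lemma 4.** *For every configuration,*

$$
W:=\sum_{i=1}^N\sum_{j\in J_i}\sum_{\gamma\in\Gamma}w(x_i-\gamma x_j)\ \ge\ \rho N-\frac{16N}{\ell^3}-2\rho\,n_\partial .
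$$

*Proof.* Call an inner index *isolated* if its ball meets the ball of no other inner index, and *crowded* otherwise. Let $I$ and $C$ be the sets of isolated and crowded indices, so that $|I|+|C|=N-n_\partial$.

If $i\in C$, there is an inner $k\ne i$ with $|x_i-x_k|<2R$. By construction, some $j\in J_i$, possibly $k$ itself, has $|x_k-x_j|<2R$. Then $w(x_i-x_j)\ge2\rho$. So the terms with $i\in C$ contribute at least $2\rho|C|$ to $W$.

For the isolated indices, consider the $\Gamma$-invariant function

$$
\sigma(y)=\sum_{j\in I}\sum_{\gamma\in\Gamma}\eta(y-\gamma x_j).
$$

Since the cubes $\gamma\Lambda$ tile space, $\int_\Lambda\sigma F=\sum_{i\in I}(\eta*F)(x_i)$ for every bounded $\Gamma$-invariant $F$. Take $F=\sigma$ and $F=1$, and use $(\sigma-\rho)^2\ge0$:

$$
\sum_{i,j\in I}\sum_{\gamma\in\Gamma}(\eta*\eta)(x_i-\gamma x_j)=\int_\Lambda\sigma^2\ \ge\ 2\rho\int_\Lambda\sigma-\rho^2L^3=2\rho|I|-\rho N .
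$$

Because $\ell\le L$, at most eight $\gamma$ satisfy $|x_i-\gamma x_i|<\ell$, one for each choice of signs. So the terms with $i=j$ total at most $16N/\ell^3$. All the other terms occur in $W$, since $I\setminus\{i\}\subset J_i$. Hence

$$
W\ \ge\ 2\rho\big(|I|+|C|\big)-\rho N-16N/\ell^3,
$$

which is the claim. ∎

### Proof of Theorem 2(a)

We may assume $\varepsilon\le1/100$, since otherwise (3) is trivial. Choose

$$
\ell=\min\{L,(\rho\varepsilon)^{-1/3}\}.
$$

Then $\rho(4R)^3=4\varepsilon\le1\le\rho\ell^3$, so $4R\le\ell\le L$.

Replacing $v$ by $\min(v,n)1_{B_R}$ lowers the energy, and by (7) the new scattering length tends to $a_R$ as $n\to\infty$. So, keeping $\varepsilon,R,\ell$ fixed, we may assume that $v$ is regular and vanishes outside $B_R$. We again write $a$ for its scattering length, which now satisfies $\rho a^3\le\varepsilon^8$.

It suffices to treat Neumann conditions. This also covers the torus, because Euclidean distances below $R\le L/4$ are equal to the torus distances.

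Our choices give

$$
m:=\int w=1+\frac{32\pi}3\varepsilon\le1+34\varepsilon,\qquad
\kappa\le16(\rho a^3)^{1/3}\varepsilon^{-5/3}\le16\varepsilon,\qquad
\frac1{\rho\ell^3}\le\varepsilon+\frac1N. \tag{11}
$$

The function $U=w/m$ satisfies $U\le2\ell^{-3}+|B_{4R}|^{-1}\le R^{-3}$, so it is admissible in Lemma 3.

Let $\Psi\in H^1(\Lambda^N)$ be normalized, and write $\langle\cdot\rangle$ for expectation with respect to $|\Psi|^2$. Since $v\ge0$,

$$
Q_N(\Psi)\ge\sum_{i=1}^N\int_{\Lambda^N}\Big(|\nabla_i\Psi|^2+\frac12\sum_{j\in J_i}v(x_i-x_j)|\Psi|^2\Big).
$$

In the $i$th term, apply Lemma 3 in the variable $x_i$ with $S=\{x_j:j\in J_i\}$. Then apply Lemma 4. This gives

$$
Q_N(\Psi)\ \ge\ \frac{4\pi a\,\langle W\rangle}{m(1+3\kappa)}\ \ge\ \frac{4\pi a\rho N}{m(1+3\kappa)}\Big(1-\frac{16}{\rho\ell^3}-\frac{2\langle n_\partial\rangle}N\Big). \tag{12}
$$

It remains to count the particles near the walls. We may assume $\|\nabla\Psi\|_2^2\le4\pi a\rho N$, since otherwise $Q_N(\Psi)$ already satisfies the desired bound. Every $\chi\in H^1(0,L)$ obeys

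$$
\sup|\chi|^2\le L^{-1}\|\chi\|_2^2+2\|\chi\|_2\|\chi'\|_2 .
$$

Apply this to $\Psi$ in each of its $3N$ coordinates. Integrate over the two end intervals of length $R$ and over the remaining coordinates, and sum. By the Cauchy–Schwarz inequality,

$$
\langle n_\partial\rangle\le2R\Big(\frac{3N}L+2\sqrt{3N}\,\|\nabla\Psi\|_2\Big).
$$

Consequently

$$
\frac{2\langle n_\partial\rangle}N\le\frac{12R}L+8R\sqrt{12\pi a\rho}\le5\Big(\frac\varepsilon N\Big)^{1/3}+20\varepsilon^{5/3}\le5\Big(\frac\varepsilon N\Big)^{1/3}+\varepsilon. \tag{13}
$$

Insert (11) and (13) into (12). The errors proportional to $\varepsilon$ total at most $(34+48+16+1)\varepsilon<100\varepsilon$. This proves (3). ∎

## 4. The upper bound

We now prove Theorem 2(b). Its bounds are increasing in $a$. By (7), applied to $v_n=\min(v,n)1_{B_n}$, we may therefore assume that $v$ is regular.

Let $E(n)$ be the $n$-particle Dirichlet energy in $\Lambda$, with $E(0)=0$. The ground state without any symmetry restriction is positive and unique, hence symmetric. Trial functions therefore need not be symmetric.

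Put

$$
g=\min\Big\{1,\frac f{1-t}\Big\},\qquad \theta(x)=\min\Big\{1,\frac{\operatorname{dist}(x,\partial\Lambda)}b\Big\}.
$$

By (6), $g=1$ outside $B_b$, and

$$
\int_{B_b}g^2\ge\frac{4\pi}{(1-t)^2}\int_a^b(r-a)^2\,dr=\frac{4\pi}3b^3(1-t).
$$

Since $f$ minimizes (1) and $\frac{4\pi}3b^3=1/\rho_1$, we obtain

$$
\int_{\mathbb R^3}\big(2|\nabla g|^2+vg^2\big)\le\frac{8\pi a}{(1-t)^2},\qquad \int_{\mathbb R^3}(1-g^2)\le\frac t{\rho_1}. \tag{14}
$$

The layer where $\theta<1$ has volume at most $6L^2b$, so

$$
\int_\Lambda|\nabla\theta|^2\le\frac{6L^2}b,\qquad\int_\Lambda(1-\theta^2)\le6L^2b. \tag{15}
$$

Let $0\le n\le N-1$. Let $\Psi(X)$, with $X=(x_1,\dots,x_n)$, be the normalized positive $n$-particle ground state; for $n=0$ take $\Psi=1$. Add a particle at $x$ by using the trial function $F\Psi$, where

$$
F(x,X)=\min\{\theta(x),\,g(x-x_1),\dots,g(x-x_n)\}.
$$

The function $F$ is Lipschitz. Testing the eigenvalue equation of $\Psi$ against $F^2\Psi$ gives

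$$
Q_{n+1}(F\Psi)-E(n)\|F\Psi\|_2^2=\int_{\Lambda^n}\Psi^2\int_\Lambda\Big(|\nabla_{x,X}F|^2+\sum_{j=1}^nv(x-x_j)F^2\Big)\,dx\,dX. \tag{16}
$$

Almost everywhere, the gradient of a minimum is the gradient of one of its entries. Hence

$$
|\nabla_{x,X}F|^2\le|\nabla\theta(x)|^2+2\sum_{j}|\nabla g(x-x_j)|^2 .
$$

Also $F\le g(x-x_j)$ for each $j$. By (14) and (15), the right side of (16) is thus at most $8\pi an(1-t)^{-2}+6L^2/b$.

For the norm, use $1-F^2\le(1-\theta^2)+\sum_j\big(1-g(x-x_j)^2\big)$. Integrating first over $x$ gives

$$
\|F\Psi\|_2^2\ \ge\ L^3-6L^2b-\frac{nt}{\rho_1}\ \ge\ L^3\Big(1-t-\frac{6b}L\Big).
$$

Therefore

$$
E(n+1)-E(n)\le\frac{8\pi an(1-t)^{-2}+6L^2/b}{L^3\,(1-t-6b/L)} .
$$

Summing over $n=0,\dots,N-1$ gives (4).

For Neumann or periodic conditions take $\theta=1$, so that the terms from (15) are absent. In the periodic case use the torus distance in $g$; the integrals over the torus are bounded by those in (14). This completes the proof of Theorem 2, and hence of Theorem 1. ∎

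## 5. The quantitative bounds of Lieb and Yngvason

Theorem 2 also recovers the error estimates that accompany the main theorem in [3].

**Finite range** [3, Theorem 3.1]. For small $Y$, the length $R$ exceeds the range of $v$, so $a_R=a$. The relative error in the lower bound (5) is then at most $100Y^{1/8}$. Since $100Y^{1/8}\le(8.9\,Y^{1/17})^{17/8}$, this is smaller than the error $8.9\,Y^{1/17}$ quoted in [3] whenever the latter is below $1$.

**Finite Neumann boxes** [3, Theorem 3.2]. We have $(\varepsilon/N)^{1/3}\le\varepsilon^{1/2}+1/N$. So, for finite range and small $Y$, the relative error in (3) is $O(Y^{1/16}+1/N)$. The hypothesis $L/a>C'Y^{-6/17}$ of [3] means that $N>\text{const}\cdot Y^{-1/17}$. Under it, our error is $O(Y^{1/17})$, as asserted there.

**Infinite range.** If $v(x)\le C|x|^{-3-s}$ for large $|x|$, with $s>0$, then (2) adds a relative error $O(Y^{7s/24})$ to these two bounds.

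**Upper bound** [3, Theorem 2.1]. The factor $(1-t)^{-3}$ is smaller than the factors given in [3] for the periodic box and for the thermodynamic limit, including the improved factor for finite range. Our finite-volume Dirichlet correction has a different form from the one stated there. It is $O(1/L)$ at fixed density and vanishes in the thermodynamic limit.
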